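\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\parag}{\par\medskip\refstepcounter{subsection}\textbf{\thesubsection}\ }

\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\ho}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the Kudla--Rallis conjecture\\ on quotients of degenerate principal series}
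\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be the isometry group of a symplectic, orthogonal or unitary space $W$ over a non-archimedean local field of characteristic not $2$, and let $I_{W,W}(\chi,s)$ be the restriction to $G\times G$ of the degenerate principal series of the doubled group. Kudla and Rallis conjectured, and Droschl proved, that
\[\dim_\C\ho_{G\times G}(I_{W,W}(\chi,s),\pi\otimes\chi\pi^\vee)=1\]
for every irreducible $\pi$ and every $s$. We give a short new proof. Its main step is a commutation relation between an arbitrary morphism and the leading term of the doubling zeta integral, which comes from a Fourier transform on a matrix algebra. The proof uses neither Howe duality in type II, nor the MVW-involution, nor the theory of segments.
\end{abstract}
\textbf{Keywords:} Degenerate principal series, Doubling method, Multiplicity one

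\section{Introduction}
Fix a non-archimedean local field $F$ with $\mathrm{char}\,F\neq2$, a field extension $E/F$ of degree at most $2$, and a sign $\epsilon$. Let $W$ be a non-degenerate $\epsilon$-hermitian space of dimension $n$ over $E$, with Witt index $q_W$ and isometry group $G=G(W)$. Let $V=W\oplus W$, where the form on the second summand is multiplied by $-1$. For a unitary character $\chi$ of $E^\times$ and $s\in\C$, let $I(\chi,s)$ be the representation of $G(V)$ obtained by normalized induction from the character $\chi(\det)\lvert\det\rvert^s$ of a Siegel parabolic subgroup. Its restriction to $G\times G$ is denoted by $I_{W,W}(\chi,s)$, and $\chi\pi^\vee$ stands for $(\chi\circ\det)\otimes\pi^\vee$. This paper gives a new proof of the following theorem.

\begin{maintheorem}[{Droschl, \cite[\S5.2]{Dro1}}]\label{T:main}
Let $W$ be symplectic, orthogonal or unitary. For all $\chi$ and $s$ and every irreducible smooth representation $\pi$ of $G$,
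\[\dim_\C\ho_{G\times G}(I_{W,W}(\chi,s),\pi\otimes\chi\pi^\vee)=1.\]
\end{maintheorem}

The statement goes back to \cite[Conjecture V.3.2]{Ku96} and \cite[Conjecture 1.2]{KR}. For symplectic $W$, Kudla and Rallis obtained a non-zero morphism from the doubling zeta integral of \cite{GPSR}. They proved uniqueness for the trivial representation and for representations which do not occur on the boundary. They also showed that the conjecture implies the conservation relation of the local theta correspondence, which Sun and Zhu \cite{SZ} later established by another method.

The proof in \cite{Dro1} has two parts: each boundary orbit contributes at most one morphism, and all non-zero morphisms have the same support. It rests on a two-parameter filtration of all maximal Jacquet modules of $I_{W,W}(\chi,s)$, on Howe duality in type II \cite{Min}, on the MVW-involution, and on results about square-irreducible representations \cite{LM}. The note \cite{Dro2} sharpens the result for $s\ge0$. In \cite{Dro3} the two-part strategy is carried out for symplectic groups with $\rho$-derivatives, intertwining operators and the Local Structure Theorem, and is extended to their metaplectic covers.

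We do not prove the two parts separately. We regard $\pi\otimes\pi^\vee$ as an algebra of operators on $\pi$ and compare an arbitrary morphism $T$ directly with the leading term $Z$ of the zeta integral. The elements of $I(\chi,s)$ are sections of a line bundle on the space $\LL$ of Lagrangians of $V$. Call $(L,L')\in\LL\times\LL$ \emph{transversal} if there is no $w\neq0$ with $(0,w)\in L$ and $(w,0)\in L'$, and put
\[d=-2\,\mathrm{Re}\,s.\]
The proof has three steps.
\begin{enumerate}
\item We show that
\[T(f)Z(f')=Z(f)T(f')\]
whenever $f\otimes f'$ is supported on transversal pairs (Section \ref{S:comm}).
\item The alternating form $\tr\big(T(f)Z(f')-Z(f)T(f')\big)$ is therefore supported on non-transversal pairs. By homogeneity it is zero unless $d\in\{1,\ldots,q_W\}$. For such $d$ it is symmetric, hence zero, on the orbits of index at most $d$. This proves the theorem unless $d$ is a positive integer and $\pi$ occurs on an orbit of index greater than $d$ (Section \ref{S:nontrans}).
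\item A Jacquet module along the stabilizer of an isotropic line reduces the remaining case to the previous one (Section \ref{S:proof}).
\end{enumerate}

Several ideas are borrowed. Step 1 is inspired by the argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}, see also \cite{LM}, which deduces uniqueness from the fact that a renormalized $R$-matrix is a scalar. Here that role is played by Lemma \ref{L:matrix}, whose proof uses the classical construction of sections by Godement--Jacquet integrals \cite{GJ}. The charts of \S\ref{S:charts} are versions of the local structure charts used in \cite{Dro3}. Step 2 is in the spirit of the method of Gelfand and Kazhdan. Step 3 is the maximal derivative argument of M\'inguez \cite{Min} and Gan--Takeda \cite{GT}, applied to a filtration modelled on Kudla's \cite{Ku86}. That argument, a more general filtration, and the special role of $d$ all appear in \cite{Dro1}.

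No result of \cite{Dro1,Dro2,Dro3} is used. Besides Witt's theorem and Fourier inversion, we take for granted only the general facts listed in \S\ref{S:facts}. As in \cite{Dro1}, the theorem does not cover metaplectic or quaternionic groups.

\section{Preliminaries}
Let $\OO$, $\varpi$, $q$, $\val$ and $|\cdot|=q^{-\val}$ be the ring of integers, a uniformizer, the residue cardinality, the valuation and the absolute value of $E$. Let $\psi$ be a non-trivial additive character of $E$, and let $a\mapsto\bar a$ generate $\mathrm{Gal}(E/F)$. Forms are linear in the first variable. For a character $\xi$ of $\gl_1=E^\times$ we put ${}^c\xi(a)=\xi(\bar a)$. Its \emph{exponent} is the real number $e$ with $|\xi(a)|=|a|^e$. Set
\[\eta=\begin{cases}\epsilon&E=F,\\0&E\neq F,\end{cases}\qquad\varrho=\frac{n-\eta}2,\qquad\omega=\chi|\cdot|^s,\qquad\kappa=\omega|\cdot|^{-\varrho}.\]
The stabilizer $P_t\subseteq G$ of a $t$-dimensional isotropic subspace has Levi component $\gl_t\times G(W_t)$, where $\dim W_t=n-2t$, and modular character $\delta_{P_t}=\lvert\det\rvert^{2\varrho-t}$. The Siegel parabolic subgroup of $G(V)$ has modular character $\lvert\det\rvert^{2\varrho}$.

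\parag\label{S:facts}
All representations are smooth. We write $\ind$ for unnormalized compact induction, $\Ind$ (or $\times$, $\rtimes$) for normalized parabolic induction, $r_P$ for the normalized Jacquet functor, and $S(X)$ for the locally constant compactly supported functions on $X$.

We use the basic theory of \cite{BZ76,BZ77}: irreducible representations are admissible, $r_P$ is exact, preserves finite length and is left adjoint to $\Ind_P^G$, and $r_P\circ\Ind_P^G$ is described by the Geometric Lemma. We also use the language of $\ell$-sheaves \cite[1.14, 1.16, 2.23]{BZ76}. In particular, an open set and its complement give a short exact sequence of spaces of compactly supported sections. Moreover, the compactly supported sections of an equivariant sheaf on a space fibred over a homogeneous space are compactly induced from those on a fibre. Two further facts will be needed.

(A) For a representation $U$ of a parabolic subgroup $P=MN$, the invariant functionals on $\ind_P^GU$ are the maps $f\mapsto\int_{P\backslash G}\ell(f(g))\,dg$ with $\ell\in\ho_P(U,\delta_P)$, see \cite[2.29]{BZ76}. Hence, for representations $U$ of $M$ and $\Pi$ of $G$, there is a natural isomorphism of coinvariants
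\[(\Ind_P^G(U)\otimes\Pi)_G\cong(U\otimes r_P\Pi)_M.\]

(B) A \emph{smooth density} on an $F$-analytic manifold is a measure which, in charts, is a locally constant multiple of Haar measure. Push-forward along a submersion maps the compactly supported smooth densities onto those of its open image. This is Harish-Chandra's submersion principle. It holds because a submersion is locally a linear projection.

\parag
Let $\LL$ be the compact $F$-analytic manifold of $n$-dimensional isotropic subspaces of $V$. For $L\in\LL$ put
\[K_1(L)=\{w:(w,0)\in L\},\qquad K_2(L)=\{w:(0,w)\in L\}.\]
The two projections of $L$ are $K_1(L)^\perp$ and $K_2(L)^\perp$. Thus giving $L$ amounts to giving isotropic subspaces $K_1,K_2$ of the same dimension and an isometry $K_2^\perp/K_2\to K_1^\perp/K_1$. By Witt's theorem, $K_2(L)$ determines the $G\times1$-orbit of $L$ and $K_1(L)$ determines its $1\times G$-orbit. The $G\times G$-orbits are
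\[\Omega_t=\{L:\dim K_1(L)=t\},\qquad0\le t\le q_W.\]
We identify $G$ with the open orbit $\Omega_0$ by $g\mapsto\{(gw,w)\}$ and write $g_1Lg_2$ for $(g_1,g_2^{-1})L$. This orbit is dense, as one sees from the charts of \S\ref{S:charts}.

A \emph{frame} is an ordered basis $\bb$ of some $L\in\LL$. The space $I(\chi,s)$ consists of the locally constant functions on frames with
\[f(\bb m)=(\omega|\cdot|^\varrho)(\det m)^{-1}f(\bb),\qquad m\in\gl_n,\]
and the action is $(gf)(\bb)=f(g^{-1}\bb)$. We view these functions as sections of a line bundle on $\LL$. Put
\[I=I_W=I_{W,W}(\chi,s)\otimes(1\otimes\chi^{-1}\circ\det),\qquad m(\pi)=\dim_\C\ho_{G\times G}(I,\pi\otimes\pi^\vee).\]
We have to show that $m(\pi)=1$.

After fixing a basis of $W$, a frame is a pair $(A,B)$ of $n\times n$ matrices. It spans a point of $G$ if and only if $B$ is invertible, and then
\begin{equation}\label{E:frame}
f(AB^{-1},1)=(\omega|\cdot|^\varrho)(\det B)\,f(A,B).
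\end{equation}
For $\omega=|\cdot|^\varrho$ the sections are the smooth densities on $\LL$, and the invariant section $\lvert\det B\rvert^{-2\varrho}$ over $G$ is a Haar measure $dg$. We identify $f\in I$ with the measure $f(g,1)\,dg$ on $G$. Then $G\times G$ acts on $I$ by left and right translation, and \eqref{E:frame} shows that $I$ consists of the measures on $G$ which, near each point of $\LL$, have the form
\begin{equation}\label{E:measure}
\kappa(\det B_L)\cdot(\text{a smooth density on }\LL).
\end{equation}
Here $L\mapsto(A_L,B_L)$ is any local analytic choice of frames.

In particular $I$ is a bimodule over the Hecke algebra $S(G)\subseteq I$. We view $\pi\otimes\pi^\vee$ as an algebra of finite rank operators on $\pi$. A morphism $T\colon I\to\pi\otimes\pi^\vee$ then satisfies
\begin{equation}\label{E:bimodule}
T(f*h)=T(f)\pi(h),\qquad T(h*f)=\pi(h)T(f),\qquad h\in S(G).
\end{equation}

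\parag
Let $I_t\subseteq I$ be the space of sections supported in the open set $\Omega_0\cup\ldots\cup\Omega_t$, so that $I_0=S(G)$. This is the filtration of \cite[\S1]{KR}, and
\begin{equation}\label{E:sigma}
\sigma_t:=I_t/I_{t-1}\cong\Ind_{P_t\times P_t}^{G\times G}\Big(\omega(\det)\lvert\det\rvert^{t/2}\otimes{}^c\omega(\det)\lvert\det\rvert^{t/2}\otimes S(G(W_t))\Big).
\end{equation}
Indeed, the fibre of $(K_1,K_2)$ over $(K,K)$ is $G(K^\perp/K)$. An element $a\in\gl(K)$ of either factor fixes this fibre pointwise and, before the twist by $\chi^{-1}$, acts on its sections by $(\omega|\cdot|^\varrho)(\det a)$.

By (A), the space $(\sigma_t\otimes\pi^\vee\otimes\pi)_{G\times G}$, whose dual is $\ho_{G\times G}(\sigma_t,\pi\otimes\pi^\vee)$, is a quotient of a direct sum of copies of
\begin{equation}\label{E:boundary}
\big({}^c\omega(\det)\lvert\det\rvert^{t/2}\otimes r_{P_t}\pi\big)_{\gl_t}.
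\end{equation}

\parag
We now recall the doubling zeta integral, written as a formal series. Let $R=\C[z,z^{-1}]$, and define the $R$-module $I_R$ like $I$, with the $R^\times$-valued character $\omega z^{\val}$ in place of $\omega$. Call a matrix \emph{primitive} if it has entries in $\OO$ and maximal rank modulo $\varpi$. Restriction to the compact set of primitive frames identifies $I_R$ with $I\otimes R$ as an $R$-module. So evaluation at $z=1$ identifies $I_R/(1-z)I_R$ with $I$.

For $f\in I_R$ write $f(g,1)=\sum_jf_j(g)z^j$. Applying \eqref{E:frame} to primitive frames, we see that $f_j\in S(G)$ and that $f_j=0$ for $j\ll0$. Put
\[\bZ(f)=\sum_j\pi(f_j)z^j\in(\pi\otimes\pi^\vee)\otimes\C((z)).\]
The coefficients do lie in a finite-dimensional space, since $f$ is smooth and $\pi$ is admissible. The map $\bZ$ is $R$-linear and $G\times G$-equivariant.

\begin{lemma}\label{L:zeta}
There is a non-zero $p\in R$ with $p\,\bZ(I_R)\subseteq(\pi\otimes\pi^\vee)\otimes R$.
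\end{lemma}
\begin{proof}
The inclusion holds on $S(G)\otimes R$ with $p=1$. So the matrix coefficients of $\bZ$ define an $R$-linear map
\[\big(I_R/(S(G)\otimes R)\otimes\pi^\vee\otimes\pi\big)_{G\times G}\to\C((z))/R,\]
and it suffices to find a non-zero $p$ which kills the source. By the filtration above, it suffices to do this for the $R$-analogue of \eqref{E:boundary}, for each $t\ge1$. The central element $\varpi\in\gl_t$ acts on the first factor by $\gamma z^t$ for some $\gamma\in\C^\times$. Its inverse satisfies a non-zero polynomial $p_t$ on $r_{P_t}\pi$, which has finite length. Hence $p_t(\gamma z^t)$ kills the coinvariants.
\end{proof}

Let $l\ge0$ be minimal such that $(1-z)^l\bZ(f)$ is regular at $z=1$ for all $f\in I_R$. Then
\begin{equation}\label{E:leading}
Z(f|_{z=1})=\big((1-z)^l\bZ(f)\big)\big|_{z=1}
\end{equation}
defines a morphism $Z\colon I\to\pi\otimes\pi^\vee$. It is non-zero, by minimality if $l>0$, and because $Z(h)=\pi(h)$ for $h\in S(G)$ if $l=0$. Thus $m(\pi)\ge1$.

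\section{Commutation with the zeta integral}\label{S:comm}
We identify $I\otimes I$ with the space of sections of a line bundle on $\LL\times\LL$. The transversal pairs, that is, those with $K_2(L)\cap K_1(L')=0$, form an open subset. We write $TZ$ for the linear map $f\otimes f'\mapsto T(f)Z(f')$, and define $ZT$, $T\bZ$ and $\bZ T$ in the same way.

\parag
The aim of this section is the following proposition.

\begin{prop}\label{P:comm}
Let $T\in\ho_{G\times G}(I,\pi\otimes\pi^\vee)$. Then $TZ(\Phi)=ZT(\Phi)$ for every $\Phi\in I\otimes I$ supported on transversal pairs.
\end{prop}

We begin with a statement about the matrix algebra $\M=\M_r(E)$ which involves no representations. An additive Haar measure identifies $S(\M)$ and $S(\M^2)$ with spaces of smooth densities. The multiplication map $\mu(x,y)=xy$ is a submersion wherever $x$ or $y$ is invertible. For $\phi\in S(\M^2)$ we can therefore define two formal Laurent series with coefficients in $S(\M)$,
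\[\mu_1\phi=\sum_j\mu_*(\phi\,1_{\val\det x=j})\,z^j,\qquad\mu_2\phi=\sum_j\mu_*(\phi\,1_{\val\det y=j})\,z^j.\]
We extend $\mu_1$ and $\mu_2$ by $R$-linearity. Put $c(z)=\prod_{i=1}^r(1-q^{-i}z)$, and note that $c(1)\ne0$.

\begin{lemma}\label{L:matrix}
For each $\phi\in S(\M^2)$ there is $\phi'\in S(\M^2)\otimes R$ with
\[c(z)(\mu_1\phi-\mu_2\phi)=(1-z)\,\mu_2\phi'.\]
\end{lemma}
\begin{proof}
We first recall that
\begin{equation}\label{E:tate}
c(z)\int_\M\varphi(y)z^{\val\det y}\,dy\in R\qquad\text{for all }\varphi\in S(\M).
\end{equation}
Indeed, the Iwasawa decomposition turns the integral into a finite sum of products $\prod_{i=1}^r\int_E\varphi_i(a)|a|^{i-1}z^{\val a}\,da$ with $\varphi_i\in S(E)$.

Let $\phi^\sharp(x',y)=\int\phi(x,y)\psi(-\tr xx')\,dx$, viewed as a Schwartz function on $r\times2r$ matrices. The coefficientwise Fourier transform of $\mu_2\phi$ at $u\in\M$ is
\[\widehat{\mu_2\phi}(u)=\iint\phi(x,y)\psi(\tr xyu)z^{\val\det y}\,dx\,dy=\int\phi^\sharp\big(y\cdot(-u,1)\big)z^{\val\det y}\,dy.\]
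For a primitive $r\times2r$ matrix $b$, the integral $\int\phi^\sharp(yb)z^{\val\det y}\,dy$ is locally constant in $b$. It depends only on $\gl_r(\OO)b$, hence only on the point $\ker b$ of the Grassmannian $\Gr$ of $r$-planes in $E^{2r}$. Call it $J_2\phi(\ker b)$. By \eqref{E:tate},
\[c(z)J_2\phi\in S(\Gr)\otimes R.\]
Moreover every element of $S(\Gr)$ is of the form $J_2\phi$: take $\phi^\sharp$ supported on primitive matrices and left invariant under $\gl_r(\OO)$.

Write $(-u,1)=ab$ with $a\in\gl_r$ and $b$ primitive. Then $\ker b$ is the graph $\Gamma_u$ of $u$. Also $\val\det a=-\hgt(u)$, where $-\hgt(u)$ denotes the least valuation of a minor of $u$, the empty minor $1$ included. The substitution $y\mapsto ya^{-1}$ gives the case $i=2$ of
\begin{equation}\label{E:fourier}
\widehat{\mu_i\phi}(u)=(q^{-r}z)^{\hgt(u)}J_i\phi(\Gamma_u).
\end{equation}
For $i=1$ we take the Fourier transform of $\phi$ in $y$ instead, and integrate it over the $2r\times r$ matrices $\binom1ux$, $x\in\M$. The matrix $\binom1u$ has image $\Gamma_u$ and, up to sign, the same maximal minors as $(-u,1)$. So the transposed computation gives \eqref{E:fourier} for $i=1$, again with $c(z)J_1\phi\in S(\Gr)\otimes R$.

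At $z=1$ both series $\widehat{\mu_i\phi}(u)$ converge absolutely to $\iint\phi(x,y)\psi(\tr xyu)\,dx\,dy$. Since graphs are dense in $\Gr$, the element $c(z)(J_1\phi-J_2\phi)$ of $S(\Gr)\otimes R$ vanishes at $z=1$. It therefore equals $(1-z)J_2\phi'$ for some $\phi'\in S(\M^2)\otimes R$. The lemma follows from \eqref{E:fourier} and Fourier inversion.
\end{proof}

\parag\label{S:charts}
Consider a decomposition $W=Y\oplus W'\oplus Y^*$, where $Y$ and $Y^*$ are isotropic subspaces in duality and $W'=(Y\oplus Y^*)^\perp$. Let $\M=\mathrm{End}(Y)$. For $x\in\M$ let $x^*\in\mathrm{End}(Y^*)$ be the adjoint, and let $[x]\in\LL$ be the Lagrangian with frame
\[A_x=\diag(x,1,1),\qquad B_x=\diag(1,1,x^*).\]
Then
\[K_2([x])=\ker x,\qquad K_1([x])=\ker x^*,\qquad\det B_x=\overline{\det x}.\]
On invertible elements, $x\mapsto[x]$ is the usual embedding $\gl(Y)\to G$. Define
\begin{align*}
\beta&\colon G^2\times\M\to\LL,&\beta(g_1,g_2,x)&=g_1[x]g_2,\\
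\alpha&\colon G^3\times\M^2\to\LL\times\LL,&\alpha(g_0,g_1,g_2,x,y)&=(g_1[x]g_0^{-1},\ g_0[y]g_2).
\end{align*}

\begin{lemma}\label{L:charts}
The maps $\alpha$ and $\beta$ are submersions. Every transversal pair lies in the image of $\alpha$ for a suitable decomposition of $W$.
\end{lemma}
\begin{proof}
By equivariance we may work at points where all $g_i=1$. The tangent space of $\LL$ at $[x]$ is the space of $(-\epsilon)$-hermitian forms on $W$, a variation $(\dot A,\dot B)$ of the frame giving the form $\langle\dot A\,\cdot,A_x\,\cdot\rangle-\langle\dot B\,\cdot,B_x\,\cdot\rangle$. Such a form has six independent blocks. Let $N$ and $\bar N$ be the unipotent radicals of the stabilizers of $Y$ and $Y^*$ in $G$. Each of the following variations produces exactly the forms supported in the blocks listed.
\[\begin{array}{ll}
N\text{ acting on the left}&Y^*\times Y^*,\ Y^*\times W'\\
\bar N\text{ acting on the right}&Y\times Y,\ Y\times W'\\
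G(W')\text{ acting on either side}\qquad&W'\times W'\\
\text{variation of }x&Y\times Y^*
\end{array}\]
Hence $\beta$ is a submersion.

For $\alpha$, varying $g_1,g_2,x,y$ gives all directions except possibly the second row in the first factor and the first row in the second factor. Varying $g_0$ in $\bar N$ gives the second row in the first factor. Its effect on the second factor is a form $\langle XA_y\,\cdot,A_y\,\cdot\rangle$ with $X\in\mathrm{Lie}\,\bar N$. This form lies in the second row, so it can be cancelled by varying $g_2$. Symmetrically, varying $g_0$ in $N$ gives the remaining directions.

Let $(L,L')$ be transversal, and start with $Y=K_2(L)$ and $Y^*=K_1(L')$, so that $Y\cap Y^*=0$. Suppose that some $0\neq w\in Y$ is orthogonal to $Y^*$. Then $w$ is a non-zero isotropic vector of the non-degenerate space $Y^{*\perp}/Y^*$, so there is an isotropic $w'\in Y^{*\perp}$ with $\langle w,w'\rangle\ne0$. Adjoin $w'$ to $Y^*$. Pairing with $w$ shows that $Y\cap Y^*$ is still $0$. Repeating this on both sides, we reach isotropic subspaces $Y\supseteq K_2(L)$ and $Y^*\supseteq K_1(L')$ in duality. Choose $x,y\in\M$ with $\ker x=K_2(L)$ and $\ker y^*=K_1(L')$. Then $L\in G[x]$ and $L'\in[y]G$.
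\end{proof}

\parag
We now transport Lemma \ref{L:matrix} along these charts.

\begin{proof}[Proof of Proposition \ref{P:comm}]
Fix a decomposition of $W$, and $h_0,h_1,h_2\in S(G)$ with $\int h_0=1$. For $\nu\in S(\M)$ and $\phi\in S(\M^2)$ consider the following measures on $G$ and $G\times G$:
\begin{align*}
\Psi(\nu)&=\beta_*\big(h_1\otimes h_2\otimes\kappa(\overline{\det x})\,\nu\big),\\
\Phi(\phi)&=\alpha_*\big(h_0\otimes h_1\otimes h_2\otimes\kappa(\overline{\det xy})\,\phi\big).
\end{align*}
The pull-back of $\det B_L$ under $\beta$ is $\overline{\det x}$ times a nowhere vanishing analytic function, and $\kappa$ of such a function is locally constant. The same applies to each component of $\alpha$. By \eqref{E:measure}, (B) and Lemma \ref{L:charts}, we get $\Psi(\nu)\in I$ and $\Phi(\phi)\in I\otimes I$. For the same reasons, every section supported on transversal pairs is a finite sum of elements $\Phi(\phi)$, for varying decompositions and $h_i$. So it suffices to treat $\Phi(\phi)$.

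Let $\phi_j=\phi\,1_{\val\det y=j}$. Then $\Phi(\phi_j)\in I\otimes S(G)$. For invertible $x,y$ we have $(g_1[x]g_0^{-1})(g_0[y]g_2)=g_1[xy]g_2$. Hence convolution $I\otimes S(G)\to I$ maps $\Phi(\phi_j)$ to $\Psi(\mu_*\phi_j)$.

Inserting the factor $z^{\val\det y}$ in the definition of $\Phi(\phi)$ gives an element of $I\otimes I_R$. Its expansion is $\sum_j\Phi(\phi_j)z^j$ and its value at $z=1$ is $\Phi(\phi)$. By \eqref{E:bimodule}, its image under $T\bZ$ is the series $T\Psi(\mu_2\phi)$, where $T\Psi$ is applied coefficientwise. By \eqref{E:leading}, the rational function $(1-z)^l\,T\Psi(\mu_2\phi)$ is thus regular at $z=1$, and
\[\big((1-z)^l\,T\Psi(\mu_2\phi)\big)\big|_{z=1}=TZ(\Phi(\phi)).\]
Inserting $z^{\val\det x}$ instead, we find in the same way that
\[\big((1-z)^l\,T\Psi(\mu_1\phi)\big)\big|_{z=1}=ZT(\Phi(\phi)).\]
Now apply $(1-z)^l\,T\Psi$ to the identity of Lemma \ref{L:matrix} and put $z=1$. The right side vanishes, because $(1-z)^l\,T\Psi(\mu_2\phi')$ is regular at $z=1$. The left side is $c(1)\,(ZT-TZ)(\Phi(\phi))$.
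\end{proof}

\section{Behavior on non-transversal pairs}\label{S:nontrans}
\parag
For $0\le k\le q_W$ let
\[X_k=\{(L,L')\in\LL\times\LL:\dim(K_2(L)\cap K_1(L'))=k\}.\]
The sets $X_0\cup\ldots\cup X_k$ are open, and $X_0$ is the set of transversal pairs. Let $g\in G$ act on $\LL\times\LL$ and on $I\otimes I$ by $((1,g),(g,1))$. This action preserves each $X_k$.

\begin{lemma}\label{L:strata}
If $k\geq1$ and $k\ne d$, then there is no non-zero $G$-invariant functional on the compactly supported sections over $X_k$.
\end{lemma}
\begin{proof}
The map $(L,L')\mapsto K=K_2(L)\cap K_1(L')$ fibres $X_k$ over $G/P_k$. So the space of sections is $\ind_{P_k}^GU$, where $U$ is the space of sections over one fibre. An element $a\in\gl(K)\subseteq P_k$ acts trivially on $K^\perp/K$. It therefore preserves $L$ and $L'$ for every pair in the fibre, and has determinant $\det a$ on each of them. So it acts on $U$ by a scalar of absolute value $\lvert\det a\rvert^{2\varrho-d}$. Since $\delta_{P_k}(a)=\lvert\det a\rvert^{2\varrho-k}$, the claim follows from (A).
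\end{proof}

\parag
The stratum $X_d$ is handled by taking a trace.

\begin{prop}\label{P:low}
Suppose that $d\notin\{1,\ldots,q_W\}$, or that $\ho_{G\times G}(\sigma_t,\pi\otimes\pi^\vee)=0$ for all $t>d$. Then $m(\pi)=1$.
\end{prop}
\begin{proof}
Put $I'=I$ if $d\notin\{1,\ldots,q_W\}$, and $I'=I_d$ otherwise. By assumption, a morphism $T\colon I\to\pi\otimes\pi^\vee$ is determined by its restriction to $I'$. Given $T$, define
\[D(f,f')=\tr\big(T(f)Z(f')-Z(f)T(f')\big).\]
The cyclicity of the trace gives
\begin{equation}\label{E:D}
D(f',f)=-D(f,f'),\qquad D\big((g_1,g_2)f,(g_2,g_1)f'\big)=D(f,f').
\end{equation}
It suffices to show that $D$ vanishes on $I'\times I'$. Indeed, suppose that $T\notin\C Z$. Since $\pi\otimes\pi^\vee$ is irreducible, the map $(T,Z)\colon I'\to(\pi\otimes\pi^\vee)^{\oplus2}$ is then surjective. If $e$ is an idempotent of rank one and $f,f'$ map to $(e,0)$ and $(0,e)$, then $D(f,f')=1$.

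View $D$ as a distribution on $\LL\times\LL$. It vanishes on $X_0$ by Proposition \ref{P:comm}. If $d\notin\{1,\ldots,q_W\}$, then Lemma \ref{L:strata} and induction on $k$ give $D=0$.

Otherwise the same induction shows that $D$ is supported on $\bigcup_{k\ge d}X_k$. Restrict $D$ to the open set $(\Omega_0\cup\ldots\cup\Omega_d)^2$. A pair $(L,L')$ in the support of this restriction satisfies $L,L'\in\Omega_d$ and $K_2(L)=K_1(L')$. Since $D$ is alternating, it also satisfies $K_2(L')=K_1(L)$. So $D|_{I'\otimes I'}$ factors through the sections over the closed set defined by these conditions, which is fibred over $G/P_d\times G/P_d$ by $(K_1(L),K_2(L))$.

Using \eqref{E:sigma}, regard the images of $f,f'\in I'$ in $\sigma_d$ as functions $G\times G\to S(G(W_d))$. By \eqref{E:D} and (A) for $G\times G$,
\[D(f,f')=\int_{P_d\backslash G}\int_{P_d\backslash G}b\big(f(g_1,g_2),f'(g_2,g_1)\big)\,dg_1\,dg_2\]
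for a bilinear form $b$ on $S(G(W_d))$ which has the invariance property in \eqref{E:D} with respect to $G(W_d)\times G(W_d)$. In terms of convolution, this says that
\[b(h*\varphi,\varphi')=b(\varphi,\varphi'*h),\qquad b(\varphi*h,\varphi')=b(\varphi,h*\varphi')\]
for all $h,\varphi,\varphi'\in S(G(W_d))$. Given $\varphi$ and $\varphi'$, choose $h$ with $\varphi*h=\varphi$ and $h*\varphi'=\varphi'$. Then
\[b(\varphi,\varphi')=b(\varphi*h,\varphi')=b(h,\varphi'*\varphi)=b(h*\varphi',\varphi)=b(\varphi',\varphi).\]
Exchanging $g_1$ and $g_2$ in the integral now shows that $D$ is symmetric on $I'$. As it is also alternating, it vanishes there.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}
By Proposition \ref{P:low} we may assume from now on that $d\in\{1,\ldots,q_W\}$.

\parag
For a representation $\Pi$ of $G$ and a character $\xi$ of $\gl_1$, put $\Pi_\xi=(\xi^{-1}\otimes r_{P_1}\Pi)_{\gl_1}$. The functor $\Pi\mapsto\Pi_\xi$ is left adjoint to $\xi\rtimes-$. The next lemma holds for any $W$ with $q_W\geq 1$.

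\begin{lemma}\label{L:jacquet}
Let $\Pi$ and $\Sigma$ be representations of finite length of $G$ and $G(W_1)$. If the exponent of $\xi$ is not $\frac{1\pm d}2$, then there is an injection
\[\ho_{G\times G}\big(I_W,(\xi\rtimes\Sigma)\otimes\Pi^\vee\big)\hookrightarrow\ho_{G(W_1)\times G(W_1)}\big(I_{W_1},\Sigma\otimes(\Pi_\xi)^\vee\big),\]
where $I_{W_1}$ is formed with the same $\chi$ and $s$.
\end{lemma}
\begin{proof}
Write $W=Ee\oplus W_1\oplus Ee^*$ with $e,e^*$ a hyperbolic pair, so that $a\in\gl_1$ acts by $a$ on $e$ and by $\bar a^{-1}$ on $e^*$. Put $e_1=(e,0)$, $e_1^*=(e^*,0)$ and $e_2=(0,e)$. Then $V=Ee_1\oplus V'\oplus Ee_1^*$ with $V'=W_1\oplus W$.

Let $U$ be the unipotent radical of the stabilizer of $Ee_1$ in $G(V)$. The rule $ue_1^*\in e_1^*+w(u)+Ee_1$ defines a surjective homomorphism $w\colon U\to V'$. The group $N=w^{-1}(W_1)$ is the unipotent radical of $P_1$ in the first copy of $G$. Thus the coinvariants $I_N$ form a smooth representation of $U/N\cong W$, whose characters are
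\[\psi_v(u)=\psi(\langle w(u),v\rangle),\qquad v\in0\oplus W.\]
By Fourier transform, $I_N$ is the space of compactly supported sections of a $\gl_1\times G(W_1)\times G$-equivariant $\ell$-sheaf on $W$. Its stalk at $v$ is the space $I_{U,\psi_v}$ of twisted coinvariants. We compute these stalks, ignoring for the moment the twist by $\chi^{-1}$.

On the sections over the closed set $\{L:e_1\in L\}$, the group $U$ acts trivially and $a\in\gl_1$ acts by $\omega(a)|a|^\varrho$. This set contributes only to the stalk at $0$.

The open complement is fibred over the space of Lagrangians $L'$ of $V'$. The fibre over $L'$ is the $U$-orbit of $Ee_1^*\oplus L'$, and $w$ maps the stabilizer $U_{L'}$ of this point isomorphically onto $L'$. So the $(U,\psi_v)$-coinvariants of the sections over this fibre have dimension one if $v\in L'$, and vanish otherwise. Consequently the coinvariants of the open part are identified with a space of functions on the frames $\bb'$ of Lagrangians $L'\ni v$, by
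\[\lambda_vf(\bb')=\int_{U/U_{L'}}f\big(u(e_1^*,\bb')\big)\psi_v(u)\,du.\]
Here $du$ combines a fixed Haar measure on $\ker w$ with the measure on $V'/L'\cong E^{n-1}$ given by pairing with $\bb'$. The functions obtained are exactly the locally constant ones with
\begin{equation}\label{E:lambda1}
\lambda_vf(\bb'm)=(\omega|\cdot|^{\varrho-1})(\det m)^{-1}\lambda_vf(\bb'),\qquad m\in\gl_{n-1}.
\end{equation}
An element $(a,g)\in\gl_1\times G(V')$ fixes $\psi_v$ if and only if $gv=av$. Conjugation by it has Jacobian $|a|^{1-\eta}$ on $\ker w$ and $|a|^{n-1}$ in the coordinates on $V'/L'$, hence $|a|^{2\varrho}$ in total. Its inverse multiplies $e_1^*$ by $\bar a$. Therefore
\begin{equation}\label{E:lambda2}
\lambda_v((a,g)f)(\bb')=\omega(\bar a)^{-1}|a|^{\varrho}\,\lambda_vf(g^{-1}\bb').
\end{equation}

The stalk at $0$ thus has a two-step filtration, on whose pieces $\gl_1$ acts by characters of exponents $\varrho\pm\frac d2$. After normalization by $\delta_{P_1}^{-1/2}=|\cdot|^{1/2-\varrho}$ these exponents become $\frac{1\pm d}2$. The stalk at a non-isotropic vector is $0$.

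The non-zero isotropic vectors form a single orbit, and the stabilizer of $e_2$ is
\[H=\{(a,g_1,g_2)\in\gl_1\times G(W_1)\times G:g_2e=ae\}\cong G(W_1)\times P_1.\]
Evaluate $\lambda_{e_2}f$ on the frames $(e_2,\bb'')$, where $\bb''$ is a frame in $W_1\oplus W_1$. Since $\varrho-1$ is the value of $\varrho$ for $W_1$, \eqref{E:lambda1} identifies the stalk at $e_2$ with $I_{W_1,W_1}(\chi,s)$. By \eqref{E:lambda1} and \eqref{E:lambda2}, the unipotent radical of $P_1$ acts trivially on it, and $(a,1,a)\in H$ acts by
\[\omega(a/\bar a)|a|^{2\varrho-1}=\chi(a/\bar a)\,\delta_{P_1}(a).\]
The twist by $\chi^{-1}\circ\det$ cancels the factor $\chi(a/\bar a)$ and turns $I_{W_1,W_1}(\chi,s)$ into $I_{W_1}$.

We conclude that the normalized Jacquet module $r_{P_1\times G}I_W$ contains
\[J=\ind_H^{\gl_1\times G(W_1)\times G}\big(\delta_{P_1}^{1/2}\otimes I_{W_1}\big),\]
and that the quotient by $J$ has no $(\gl_1,\xi)$-coinvariants. The $(\gl_1,\xi)$-coinvariants of $J$ are $\Ind_{P_1}^G(\xi^{-1}\otimes I_{W_1})$, with induction in the second variable. By Frobenius reciprocity and restriction to $J$, the left side of the lemma embeds into
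\[\ho_{G(W_1)\times G}\big(\Ind_{P_1}^G(\xi^{-1}\otimes I_{W_1}),\Sigma\otimes\Pi^\vee\big).\]
By (A) this is the right side.
\end{proof}

\parag
Call a character of $\gl_1$ \emph{low} if its exponent is less than $\frac{1-d}2$. As $d\ge1$, a low character has negative exponent and satisfies the hypothesis of Lemma \ref{L:jacquet}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose low characters $\xi_1,\ldots,\xi_k$, with $k\ge0$ as large as possible, such that
\[\Pi=(\cdots(\pi_{\xi_1})_{\xi_2}\cdots)_{\xi_k}\neq0.\]
Let $\tau$ be an irreducible quotient of the $G(W_k)$-representation $\Pi$. By maximality, no low character of $\gl_1$ occurs in $r_{P_1}\tau$. (This condition is empty if $W_k$ is anisotropic.)

We first show that $m(\tau)=1$. Suppose that $\tau\otimes\tau^\vee$ is a quotient of the piece $\sigma_t$ of $I_{W_k}$, with $t>d$. By \eqref{E:boundary}, $r_{P_t}\tau$ has a non-zero quotient on which $\gl_t$ acts by a character of absolute value $\lvert\det\rvert^{(d-t)/2}$. By transitivity of Jacquet functors, a character of exponent
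\[\frac{d-t}2-\frac{t-1}2=\frac{1-d}2-(t-d)\]
then occurs in $r_{P_1}\tau$. This character is low, a contradiction. So Proposition \ref{P:low} gives $m(\tau)=1$.

Next let $\Xi=\xi_1\times\ldots\times\xi_k$. By adjunction $\ho_G(\pi,\Xi\rtimes\tau)=\ho_{G(W_k)}(\Pi,\tau)$. Let $j\ge1$ be the dimension of this space, so that $\pi^{\oplus j}$ embeds into $\Xi\rtimes\tau$. We claim that $\Pi\cong\tau^{\oplus j}$.

By the Geometric Lemma (\cite[Theorem 5.2]{BZ77}, made explicit in \cite[Lemma 5.1]{Tad}), $r_{P_k}(\Xi\rtimes\tau)$ has the quotient $\Xi\otimes\tau$, which comes from the closed orbit. In the contribution of any other orbit, the $\gl_k$-part involves the conjugate dual of a piece of a Jacquet module of $\Xi$, or the general linear part of a proper Jacquet module of $\tau$. Pass further to the Jacquet module for $\gl_1^k\times G(W_k)$. Every character of $\gl_1^k$ coming from these other orbits then has a coordinate which equals some ${}^c\xi_i^{-1}$ or occurs in $r_{P_1}\tau$. Such a coordinate is not low.

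Hence the generalized $\xi_1\otimes\ldots\otimes\xi_k$-eigenspace in this Jacquet module of $\Xi\rtimes\tau$ maps isomorphically onto the one for $\Xi\otimes\tau$. As a representation of $G(W_k)$ it is therefore a direct sum of copies of $\tau$. Since $\pi$ embeds into $\Xi\rtimes\tau$, the representation $\Pi$ is a subquotient of this eigenspace, and the claim follows.

Finally, $k$ applications of Lemma \ref{L:jacquet} give
\begin{align*}
j\,m(\pi)&\le\dim_\C\ho_{G\times G}\big(I_W,(\Xi\rtimes\tau)\otimes\pi^\vee\big)\\
&\le\dim_\C\ho_{G(W_k)\times G(W_k)}\big(I_{W_k},\tau\otimes\Pi^\vee\big)=j\,m(\tau)=j.
\end{align*}
So $m(\pi)\le1$, and equality holds because $Z\neq0$.
\end{proof}

\end{document}
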